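\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Decay of large scale chromomagnetic fields in a hot plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plasma mass $\cM\sim gT$ has been proposed as a way to stabilize a
constant chromomagnetic field, although a slowly growing root of the
dispersion relation was noticed soon afterwards. We study the question in the
non-linear hard thermal loop equations. For an arbitrary static magnetic
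solution, in infinite space or in the presence of collisions, we prove that
the plasma leaves the number of growing modes unchanged. In a periodic volume
such modes reach a finite amplitude however small they are initially. With
collisions we follow the evolution to the end: arbitrarily small periodic
perturbations destroy a uniform $SU(2)$ field completely, in the sense that
all Wilson loops tend to one. For a collision rate $\nu\lesssim\sqrt{gB}$ and
$gB\ll\cM^2$ the lifetime lies between constant multiples of
$\nu\cM^2/(gB)^2$ and $\cM^2/(\nu gB)$. The thermal mass thus delays the decay
by a factor proportional to $\cM^2$ but cannot prevent it.
\end{abstract}

\maketitle

\section{Introduction}

A constant chromomagnetic field lowers the one-loop vacuum energy of
Yang-Mills theory, as Savvidy found \cite{Savvidy}. Nielsen and Olesen
\cite{NO} showed that charged gluons in the lowest Landau level of such a
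field grow exponentially. Whether a hot plasma can stop this growth matters in
the early universe, where non-abelian fields have been suggested as seeds of
the cosmic magnetic field \cite{EO}.

Elmfors and Persson \cite{EP} derived the hard thermal loop (HTL) dispersion
relation in the lowest Landau level. They found a massive plasmon which
carries nearly all the spectral weight, and concluded that fields with
$(g^2T)^2\ll gB\ll(gT)^2$ are stable. Persson \cite{Persson} then observed
that the same relation has an imaginary root of order $(gB)^{3/2}/\cM^2$, and
that the resummed free energy keeps its instability. He took this as an
indication that the instability survives and called for further study. That
Landau damping slows an unstable mode in this way is also familiar from
estimates of the sphaleron rate \cite{ASY}. Later work has mostly dealt with
static quantities. A radiative mass has been claimed to stabilize the field
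\cite{BS}, while the one-loop potential generally remains complex \cite{CH}.
The non-linear evolution has been simulated without a thermal plasma
\cite{Berges}. For the hot plasma we know of no general stability criterion,
and of no result on whether the slow mode saturates harmlessly or removes the
field.

In this article we answer both questions within HTL kinetic theory. The plasma
acts as a passive conductor. We show that it therefore changes the rates of
the growing modes but not their number, for any gauge group and without
assuming that the background is uniform. Our main result concerns the
non-linear equations with a collision term. There are arbitrarily small
perturbations after which a uniform $SU(2)$ field disappears altogether, and
the time this takes is bounded from above and below by multiples of $\cM^2$.

\section{The instability and how it is delayed}
\label{s:setup}

We absorb the coupling in the fields and write $b=gB$ for the strength of a
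uniform background. In vacuum the lowest Landau level has $k_0^2=k_z^2-b$, so
it grows on the time scale $b^{-1/2}$.

\subsection{Scales}

The plasma brings in three more scales.
\begin{itemize}
\item[$\cM$:] The plasma mass, with $\cM^2=g^2NT^2/9$ for $SU(N)$. We also use
the Debye mass $m=\sqrt3\,\cM$.
\item[$\nu$:] The rate at which collisions randomize the colour of a hard
particle, $\nu\sim g^2T\ln(1/g)$ \cite{Bodeker}.
\item[$g^2T$:] The magnetic scale. Thermal noise and loops of soft fields are
controlled by $g^2T/\sqrt b$. This includes the mass squared of order
$g^2T\sqrt b$ found in Ref.~\cite{BS}.
\end{itemize}
As in Ref.~\cite{EP} we have in mind $(g^2T)^2\ll b\lesssim\cM^2$, where the
effects in the last item are small. We leave them out. What follows are exact
statements about the resulting equations.

\subsection{Equations of motion}

Let $W(x,v)$ be the adjoint field describing the colour of hard particles with
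velocity $v$, $|v|=1$, and let $\av{\cdot}$ be the average over $v$. With
$A_0=0$ and $D=\nabla+[A,\cdot]$ the HTL equations are \cite{BI,Bodeker}
\begin{align}
&\dot A=-E,\qquad \dot E=D\times B-m^2\av{vW},\label{ym}\\
&\dot W+v\cdot DW+CW=v\cdot E,\label{vlasov}\\
&D\cdot E=m^2\av W.\label{gauss}
\end{align}
The gauge group is compact. The collision operator $C$ is bounded and
multiplies spherical harmonics of degree $\ell$ by $\nu_\ell$, where
$\nu_0=0$. We allow $C=0$. By a plasma \emph{with collisions} we mean that
$\nu_\ell>0$ for all $\ell\ge1$, as is the case for B\"odeker's operator, and
we then put $\nu=\min(\nu_1,\nu_2)$.

Space is either $\mathbb R^3$ or a torus, on which the fields are periodic up
to fixed gauge transformations. The $L^2$ product $(\cdot,\cdot)$ and norm
$\|\cdot\|$ include the average over $v$. The Sobolev spaces $H^k$ refer to
derivatives in $x$ only, and initial data are smooth in $x$. The energy
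\begin{equation}
\cE=\tfrac12\left(\|E\|^2+\|B\|^2+m^2\|W\|^2\right)
\end{equation}
obeys
\begin{equation}\label{diss}
\dot\cE=-m^2(W,CW)\le0 .
\end{equation}
Any smooth static solution $\bar A$ of $D\times B=0$ solves
Eqs.~(\ref{ym})--(\ref{gauss}) with $E=W=0$. We assume that $\bar B$ is
bounded, and on a torus we call its energy $\bar\cE$.

\subsection{The fate of a uniform field}
\label{ss:main}

For $SU(2)$ we use the orthonormal generators $T_a=-i\tau_a/2$. The uniform
field is
\begin{equation}\label{unif}
\bar A=(0,bx,0)\,T_3 .
\end{equation}
It is periodic, up to gauge transformations, on any rectangle in the
$xy$-plane of area $4\pi n/b$, where the integer $n\ge1$ counts flux quanta.
We call a configuration \emph{planar} if it has this periodicity, does not
depend on $z$, and is symmetric under $z\to-z$. Thus $A_z=0$ and $W$ is even
in $v_z$. The equations preserve these properties.

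To measure the field in a gauge invariant way, take a piecewise smooth closed
curve $\Gamma$ in the plane. Let $\Omega(x+\Gamma)$ be the holonomy around its
translate, and average over the cell, of size $V$:
\begin{equation}\label{wilson}
\Phi_\Gamma=\frac1{2V}\int dx\,\tr\Omega(x+\Gamma).
\end{equation}
The uniform field has $\Phi_\Gamma=\cos(b\Sigma_\Gamma/2)$, where
$\Sigma_\Gamma$ is the enclosed area. For a plasma with collisions we shall
prove the following.

\emph{(a) Planar solutions exist for all $t>0$. If the energy of one of them
is ever below $\bar\cE$, there is an integer $0\le n'<n$ such that for every
$\Gamma$}
\begin{equation}\label{limit}
\lim_{t\to\infty}\Phi_\Gamma=\cos\frac{n'b\,\Sigma_\Gamma}{2n}.
\end{equation}
\emph{In particular, for $n=1$ all Wilson loops tend to one.}

\emph{(b) This happens for the initial data $A=\bar A+\delta\,a_0$, $E=W=0$,
for every planar $a_0$ outside a closed proper subspace and all sufficiently
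small $\delta>0$.}

\emph{(c) Let $n=1$, let $a_0\ne0$ be in the lowest Landau level, and fix a
small $\delta$. Take $\Sigma_\Gamma=2\pi/b$, so that $\Phi_\Gamma$ starts near
$-1$, and let $t_*$ be the first time at which $\Phi_\Gamma=0$. If
$\nu_1\le\sqrt b$ and $\cM\ge c_0\sqrt b$, then}
\begin{equation}\label{life}
c_1\frac{\nu\cM^2}{b^2}\le t_*\le c_2\frac{\cM^2}{\nu b}.
\end{equation}
\emph{The positive constants $c_i$ depend on the cell, the loop and the
initial field, all in units of $b$, but not on $\cM$ or $C$.}

Since a cell with $n=1$ exists for every $b$, a uniform field of any strength
can be destroyed by an arbitrarily small perturbation. We treat the linearized
equations first and prove (a)--(c) in Section~\ref{s:nonlin}.

\section{Self energy in a static field}
\label{s:se}

In this section $D$ is the covariant derivative in an arbitrary static
solution $\bar A$. With $[a\times B]_i=\epsilon_{ijk}[a_j,B_k]$, the second
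variation of the magnetic energy is the self-adjoint operator
\begin{equation}\label{hess}
\cH=(D\times)^2+S,\qquad Sa=[a\times\bar B].
\end{equation}
Its negative modes are the instabilities in vacuum. It vanishes on pure gauges
$D\chi$, and on their orthogonal complement $D\cdot a=0$ it equals the
elliptic operator $-D^2+2S$. On a torus its negative spectrum therefore
consists of finitely many eigenvalues.

A growing mode is a solution $(a,e,w)e^{\gamma t}$ of the linearized equations
with $\re\gamma>0$. It has $e=-\gamma a$ and $w=R\,v\cdot e$, where
\begin{equation}
R=(\gamma+C+v\cdot D)^{-1},\qquad\|R\|\le1/\re\gamma .
\end{equation}
What remains of \eq{ym} is $K(\gamma)a=0$, with
\begin{equation}\label{K}
K=\cH+\gamma^2+\gamma\sigma(\gamma),\qquad
\sigma_{ij}=m^2\av{v_iRv_j}.
\end{equation}
Here $\sigma$ is the conductivity and $\gamma\sigma$ is the self energy, to
all orders in the background. Gauss' law holds automatically, because
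$D\cdot e-m^2\av w$ is both conserved and proportional to $e^{\gamma t}$.

We need three properties of $\sigma$. First, $v\cdot D$ is anti-hermitian and
odd under $v\to-v$, while $C$ is hermitian and even. Hence
$\sigma(\gamma)^\dagger=\sigma(\gamma^*)$.

Second, take $a\neq0$ and put $s(\gamma)=(a,\sigma a)$ and $f=R\,v\cdot a$.
Then
\begin{equation}
\re s=m^2\left[\re\gamma\,\|f\|^2+(f,Cf)\right]>0 .
\end{equation}
So $s$ maps the right half plane analytically into itself, and the positive
axis into itself. It is a positive real function in the sense of circuit
theory \cite{Brune}. By the Schwarz-Pick lemma it does not increase hyperbolic
distances. The distance from $\gamma$ to the positive axis increases with
$|\arg\gamma|$, and the line element on that axis is $d\gamma/\gamma$.
Therefore
\begin{equation}\label{brune}
|\arg s|\le|\arg\gamma|,\qquad
|s'|\le s/\gamma\quad\text{for }\gamma>0 .
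\end{equation}

Third, for $\gamma>0$ we have $0\le\gamma\sigma\le\cM^2$, since
$\|v\cdot a\|^2=\|a\|^2/3$. As $\gamma\to0^+$ the mean ergodic theorem says
that $\gamma R$ tends strongly to the orthogonal projection on the kernel of
$C+v\cdot D$. A function $f$ in this kernel has $Cf=0$ and $v\cdot Df=0$. In
$\mathbb R^3$ it vanishes, because $|f|$ is square integrable and constant
along straight lines. With collisions it is independent of $v$, and so
orthogonal to $v\cdot a$. In either case
\begin{equation}\label{static}
\gamma\sigma(\gamma)a\to0\quad\text{as }\gamma\to0^+ .
\end{equation}

We can now count the modes. If $0<\arg\gamma<\pi/2$, then $\im(\gamma s)\ge0$
by \eq{brune}, and
\begin{equation}
\im(a,Ka)\ge\im(\gamma^2)\,\|a\|^2 .
\end{equation}
Thus $K$ and $K^\dagger=K(\gamma^*)$ are both bounded away from zero, and $K$
is invertible unless $\gamma$ is real. For $\gamma>0$ it is self-adjoint, and
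\begin{equation}\label{mono}
K'(\gamma)\ge2\gamma,\qquad 0\le K-\cH-\gamma^2\le\cM^2 .
\end{equation}
Its min-max values $\mu_1(\gamma)\le\mu_2(\gamma)\le\dots$ are therefore
continuous, strictly increasing, and positive for large $\gamma$.

Suppose that the negative spectrum of $\cH$ consists of the eigenvalues
$-\lambda_1\le\dots\le-\lambda_r$. Then $\mu_{r+1}\ge\gamma^2$. Hence $K$ is
invertible except at zeros of $\mu_1,\dots,\mu_r$, and there are at most $r$
growing modes. Using the negative modes of $\cH$ as trial functions,
\eq{static} gives $\mu_j(0^+)=-\lambda_j$. So each of $\mu_1,\dots,\mu_r$ has
exactly one zero $\gamma_j$. We have shown:

\emph{All growth rates are real. In $\mathbb R^3$, or on a torus with
collisions, a static solution with $r$ negative modes has exactly $r$ growing
modes for every $\cM$, and}
\begin{equation}
\lambda_j-\cM^2\le\gamma_j^2\le\lambda_j .
\end{equation}
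If the negative spectrum is not a finite set of modes, the argument still
applies to $\mu_1$, the bottom of the spectrum. Thus $K(\gamma)$ is singular
for some $\gamma>0$ exactly when $\cH$ has negative spectrum.

\section{Growth in the lowest Landau level}
\label{s:lll}

We return to \eq{unif}. On the charged component with $[D_x,D_y]=-ib$, the
operator $q=(D_x+iD_y)/\sqrt{2b}$ satisfies $[q,q^\dagger]=1$. The other
charged component is its complex conjugate. The spectrum of $-D^2+2S$ is
\begin{equation}
k_z^2+(2l+1)b-2s_zb,\qquad l\ge0,\quad s_z=0,\pm1 .
\end{equation}
By the lowest Landau level we mean $l=0$, $s_z=1$, that is
\begin{equation}\label{lll}
a=\tfrac1{\sqrt2}(1,i,0)\,\phi(x,y)\,e^{ik_zz},\qquad q\phi=0 .
\end{equation}
These states have $D\cdot a=0$ and $\cH=k_z^2-b$. There are $2n$ planar ones.
On all other charged states, and on the neutral ones, $\cH\ge0$.

For $C=0$ the rates can be found explicitly. With $v_\pm=v_x\pm iv_y$ we have
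\begin{equation}
v\cdot D=ik_zv_z+\sqrt{b/2}\,(v_-q-v_+q^\dagger),
\end{equation}
so that on the states (\ref{lll})
\begin{equation}
e^{-\tau v\cdot D}=e^{-ik_zv_z\tau-\alpha\tau^2}
e^{\tau\sqrt{b/2}\,v_+q^\dagger},
\end{equation}
where $\alpha=b(1-v_z^2)/4$. We insert this in
$R=\int_0^\infty d\tau\,e^{-\tau(\gamma+v\cdot D)}$. Since
$v\cdot a\propto v_+$, the azimuthal average in \eq{K} removes every term
containing $q^\dagger$. The state (\ref{lll}) is therefore an exact
eigenvector of $\sigma$, with eigenvalue
\begin{align}
\sigma(\gamma,k_z)={}&\frac{m^2}4\int_{-1}^1dv_z\,(1-v_z^2)\nonumber\\
&\times\int_0^\infty d\tau\,e^{-\gamma\tau-\alpha\tau^2}\cos(k_zv_z\tau).
\label{sig}
\end{align}
On the orthogonal complement $K\ge\gamma^2$ for $\gamma>0$, so nothing else
can grow. The dispersion relation
\begin{equation}\label{dr}
\gamma^2+\gamma\,\sigma(\gamma,k_z)=b-k_z^2
\end{equation}
is that of Ref.~\cite{EP} at $k_0=i\gamma$, with the Gaussian average over
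$p_\perp$ carried out. From \eq{sig},
\begin{equation}
\sigma\le\sigma_0\equiv\sigma(0,0)=\frac{3\pi^{3/2}\cM^2}{8\sqrt b},\qquad
|\partial_\gamma\sigma|\le\frac{m^2}b .
\end{equation}
The left side of \eq{dr} thus increases from zero to infinity. There is
exactly one growth rate for each $k_z^2<b$, and none otherwise. For every $b$
and $\cM$ it obeys
\begin{equation}
\gamma\ge\tfrac12\left(\sqrt{\sigma_0^2+4(b-k_z^2)}-\sigma_0\right).
\end{equation}

Put $\kappa=|k_z|/\sqrt b$. At $\gamma=0$ the $\tau$ integral is Gaussian, and
the substitution $\xi=v_z/\sqrt{1-v_z^2}$ gives
$\sigma(0,k_z)=\sigma_0h(\kappa)$ with
\begin{align}
h(\kappa)&=\frac2\pi\int_{-\infty}^\infty
\frac{e^{-\kappa^2\xi^2}d\xi}{(1+\xi^2)^2}\nonumber\\
&=(1-2\kappa^2)e^{\kappa^2}\erfc\kappa+\frac{2\kappa}{\sqrt\pi}.
\end{align}
The function $\sqrt b\,\sigma/m^2$ is continuous and positive on the square
$0\le\gamma/\sqrt b,\kappa\le1$, so $\gamma=O(b^{3/2}/\cM^2)$. The bound on
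$\partial_\gamma\sigma$ then gives, uniformly in $\kappa<1$,
\begin{equation}\label{weak}
\gamma=\frac{8\,b^{3/2}}{3\pi^{3/2}\cM^2}\,\frac{1-\kappa^2}{h(\kappa)}
\left[1+O\!\left(\frac b{\cM^2}\right)\right].
\end{equation}
At $\kappa=0$ this is the root noticed in Ref.~\cite{Persson}, where the
coefficient is quoted twice as large. Jensen's inequality gives
$h\ge e^{-\kappa^2}\ge1-\kappa^2$, so at this order the planar modes are the
fastest.

It is easy to see why the spectral weight does not reveal this mode. At
$k_z=0$ its weight is only
$2\gamma/K'\simeq128\,b^2/(9\pi^3\cM^4)$. But that number measures the
response to an initial electric field. For an initial displacement $a_0$ in
the lowest Landau level, with $e=w=0$, the Laplace transform of $a(t)$ is
$(\gamma+\sigma)a_0/K$. The growing mode then receives the fraction
\begin{equation}
\frac{\gamma+\sigma}{2\gamma+\sigma+\gamma\,\partial_\gamma\sigma}\ge\frac12
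\end{equation}
of the amplitude, by \eq{brune}. For weak fields this fraction tends to one.

\section{Non-linear decay}
\label{s:nonlin}

From now on space is a torus, and $c$ denotes constants which may change from
line to line.

\subsection{Growth to a finite amplitude}
\label{ss:growth}

Let $\bar A$ be any static solution with a growing mode, and let $\gamma_1$ be
the largest rate. We compare the solution with its linear approximation, as
Guo and Strauss did for electrostatic plasmas \cite{GS}. In the variables
$u=(a,e,\beta,w)=(A-\bar A,E,B-\bar B,W)$, and with $D$ the background
derivative, the exact equations are
\begin{align}
\dot a&=-e,\nonumber\\
\dot e&=D\times\beta+Sa-m^2\av{vw}+[a\times\beta],\nonumber\\
\dot\beta&=-D\times e-[a\times e],\nonumber\\
\dot w&=-v\cdot Dw-Cw+v\cdot e-[v\cdot a,w].\label{system}
\end{align}
We write them as $\dot u=\cL u+N(u)$. If $w$ is weighted by $m$, the operator
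$\cL$ is anti-self-adjoint up to a bounded term. The quadratic term satisfies
$\|N(u)\|_{H^2}\le c\|u\|_{H^2}^2$. A unique solution therefore exists as long
as its $H^2$ norm is finite. It preserves smoothness, Gauss' law and the
relation between $B$ and $A$.

We first bound $e^{t\cL}$. Eliminating $a$, $\beta$ and $w$ from
$(\gamma-\cL)u=f$ gives
\begin{equation}\label{res}
Ke=\gamma f_e+D\times f_\beta+Sf_a-\gamma m^2\av{vRf_w}.
\end{equation}
Because $K-(D\times)^2$ is bounded, $K^{-1}$ stays bounded when multiplied by
$D\times$ on one or both sides. In $\re\gamma>0$ the resolvent of $\cL$ is
thus singular only at the finitely many growth rates. These are simple poles,
since $K'>0$ on the finite dimensional kernel of $K$. Let $P$ be the residue
at $\gamma_1$. It projects on the fastest modes.

The part of $\cL$ that acts within $U=(e,\beta,w)$ does not increase the norm.
With $a=(f_a-e)/\gamma$ this gives
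\begin{equation}
\re\gamma\,\|U\|\le\|f\|+\frac{\|S\|}{|\gamma|}\left(\|f\|+\|U\|\right).
\end{equation}
So the resolvent is uniformly bounded at large $|\gamma|$ in any half plane
$\re\gamma\ge\gamma'>0$. The Gearhart-Pr\"uss theorem \cite{Pruss} states that
a semigroup on a Hilbert space is $O(e^{\gamma't})$ if its resolvent is
bounded on such a half plane. Applied on the kernel of $P$ it yields
\begin{equation}\label{gp}
\|e^{t\cL}-e^{\gamma_1t}P\|\le ce^{\gamma't},\qquad\gamma'<\gamma_1 .
\end{equation}
The commutators $[D_i,\cL]$ contain no derivatives, so Duhamel's formula gives
by induction
\begin{equation}\label{hk}
\|e^{t\cL}\|_{H^k\to H^k}\le c(1+t)^ke^{\gamma_1t}.
\end{equation}
For smooth $u_0$ put $y(t)=e^{-\gamma_1t}e^{t\cL}u_0$. Interpolating between
\eq{gp} and \eq{hk} with $k=3$, the change of $y$ within $[t,t+1]$ is at most
$c(1+t)^2e^{-(\gamma_1-\gamma')t/3}$ in $H^2$. This is summable, so
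$y(t)\to Pu_0$ in $H^2$.

Now take $A=\bar A+\delta\,a_0$ and $E=W=0$ at $t=0$. Then
$u(0)=\delta\,u_0+O(\delta^2)$ with $u_0=(a_0,0,D\times a_0,0)$. For $f=u_0$
the right side of \eq{res} is $\cH a_0$. Hence $Pu_0\neq0$ unless
$(\cH a_1,a_0)=0$ for all $a_1$ in the kernel of $K(\gamma_1)$. Since
$(\cH a_1,a_1)<0$ for $a_1\neq0$, the exceptions form a closed proper
subspace. We take $a_0$ outside it.

Let $\theta=\delta e^{\gamma_1t}$ and $Y=\sup_t\|y\|_{H^2}$. As long as
$\|u\|_{H^2}\le2Y\theta$, Duhamel's formula and \eq{hk} give
\begin{align}
\|u-\theta y\|_{H^2}\le{}&c\delta^2\!\int_0^t\!ds\,(1+t-s)^2
e^{\gamma_1(t+s)}\nonumber\\
&+c\delta^2(1+t)^2e^{\gamma_1t}\le c\theta^2 .\label{boot}
\end{align}
By continuity this holds until $\theta$ reaches a small number $\theta_0$
independent of $\delta$, which happens at
\begin{equation}
t_\delta=\gamma_1^{-1}\ln(\theta_0/\delta).
\end{equation}

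The mode $Pu_0$ has $e\ne0$. With collisions it also has $Cw\ne0$. Otherwise
$w$ would be independent of $v$, the average of
$\gamma_1w+v\cdot Dw=v\cdot e$ would give $w=0$, and $e$ would vanish. Choose
first $\theta_0$ and then $\delta$ small. By \eq{boot}, $\|E\|$ is then
bounded below on $[t_\delta-1,t_\delta]$ independently of $\delta$, and with
collisions so is $(W,CW)$. Since $\cE(0)=\bar\cE+O(\delta^2)$, we conclude
from \eq{diss}:

\emph{There is an $\epsilon>0$ such that, for all small $\delta$, at the time
$t_\delta$ we have $\|E\|\ge\epsilon$ and
$\frac12\|B\|^2\le\bar\cE-\epsilon$. With collisions we also have
$\cE(t_\delta)\le\bar\cE-\epsilon$.}

No symmetry was assumed here. The argument, like that of Section~\ref{s:se},
also applies within the planar configurations, where the uniform field has the
negative modes (\ref{lll}). Thus (b) follows from (a).

\subsection{Relaxation}
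\label{ss:relax}

In the rest of this section $D$ is the full covariant derivative, the fields
are planar, there are collisions, and we use units with $b=1$.

Global existence follows from energy estimates, much as for pure Yang-Mills
theory in $2+1$ dimensions \cite{GV}. The fields $U=(E,B,mW)$ obey a first
order system, linear in $U$ and with constant coefficients in front of $D_i$,
which does not increase $\|U\|$. Commuting $D_i$ through it produces only $E$
and $B$. Therefore
\begin{align}
\partial_t\|DU\|&\le c\|U\|_{L^4}^2,\nonumber\\
\partial_t\|DDU\|&\le c\|U\|_{L^4}\|DU\|_{L^4}.
\end{align}
In two dimensions $\|f\|_{L^4}^2\le c\|f\|(\|f\|+\|Df\|)$, with $c$
independent of $A$ because $|\nabla|f||\le|Df|$. By Gronwall's inequality
first $\|DU\|$ and then $\|DDU\|$ stay bounded on finite time intervals. So
does $\|\nabla|U|\|_{L^4}$, and hence $\sup_x|U|$ and, by $\dot a=-E$,
$\sup_x|a|$. The estimate
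$\|N(u)\|_{H^2}\le c\,\sup_x|u|\,\|u\|_{H^2}$ now excludes blow-up in
\eq{system}.

To find the late time behaviour we use the moments
\begin{gather}
W_0=\av W,\qquad J_i=\av{v_iW},\nonumber\\
Q_{ij}=\av{(v_iv_j-\tfrac13\delta_{ij})W}.
\end{gather}
The first moment of \eq{vlasov} is a form of Ohm's law,
\begin{equation}\label{ohm}
E_i=D_iW_0+3\left(\dot J_i+\nu_1J_i+D_jQ_{ij}\right).
\end{equation}
Since $J$ and $Q$ are components of $W$ with $\ell=1$ and $2$, \eq{diss}
implies
\begin{equation}\label{dissJ}
-\dot\cE\ge\nu m^2\left(\|J\|^2+\|Q\|^2\right).
\end{equation}

Fix an energy $\cE_*$. Let $\cS$ be the set of all planar potentials in $H^1$
which solve $D\times B=0$ and have $\frac12\|B\|^2\le\cE_*$. The distance
\begin{equation}
d(A)=\inf_{A'\in\cS}\|A-A'\|
\end{equation}
is gauge invariant. The central step is that a field which is not close to
$\cS$ must lose energy at a definite rate.

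\emph{For all $\eta,\rho>0$ there is an $\epsilon>0$ such that, in every
plasma with $m\ge1/\rho$ and $\nu_1\le\rho$, a solution with
$\cE(t)\le\cE_*$ and $d(A(t))\ge\eta$ satisfies}
\begin{equation}\label{loss}
\cE(t)-\cE(t+1)\ge\epsilon\,\nu/m^2 .
\end{equation}

Suppose this is false. Then there is a sequence of plasmas and solutions on
$0\le t\le1$, with $d(A(0))\ge\eta$, for which \eq{dissJ} gives
\begin{equation}\label{small}
m^4\int_0^1dt\left(\|J\|^2+\|Q\|^2\right)\to0 .
\end{equation}
Regard the solutions as connections on the three-dimensional slab formed by
$[0,1]$ and the cell. Their curvatures are bounded in $L^2$. Uhlenbeck's
theorem \cite{Uhlenbeck} states that such a sequence on a compact
three-manifold, with or without boundary, has a subsequence which converges
weakly in $H^1$ after gauge transformations of class $H^2$. It then converges
strongly in $L^4$. In these gauges the time derivatives in our equations
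become covariant.

Passing to a further subsequence, $E$, $B$ and $W_0$ converge weakly in $L^2$,
and $m$ tends to a positive or infinite limit. Products of the potential with
weakly convergent fields converge as distributions. By \eq{small} the terms
with $J$ and $Q$ disappear from Eqs.~(\ref{ym}) and (\ref{ohm}), so the limit
obeys
\begin{equation}\label{limeq}
D_tE=D\times B,\qquad E=DW_0 .
\end{equation}

If $m\to\infty$, the bound $\|W_0\|\le\sqrt{2\cE_*}/m$ gives $W_0=0$ and hence
$E=0$. If $m$ stays finite, Gauss' law holds in the limit. For almost every
$t$ the potential is in $H^1$ on the cell, and so in $L^p$ for all finite $p$.
From $\nabla W_0=E-[A,W_0]$ we get first $W_0\in L^4$ and then $W_0\in H^1$.
We may thus integrate by parts,
\begin{equation}
\|E\|^2=(DW_0,E)=-m^2\|W_0\|^2,
\end{equation}
and again $E=0$.

In both cases \eq{limeq} reduces to $D\times B=0$. The magnetic energy is
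weakly lower semicontinuous on every time interval, so the limit belongs to
$\cS$ for almost all $t$. Strong convergence then gives
$\int_0^1dt\,d(A(t))^2\to0$ along the sequence. But in temporal gauge
$\|\dot A\|\le\sqrt{2\cE_*}$, so $d(A(t))\ge\eta-t\sqrt{2\cE_*}$. This
contradiction proves \eq{loss}.

The energy is decreasing and non-negative, so the left side of \eq{loss} tends
to zero. Hence $d(A(t))\to0$. Integrating \eq{loss} over $t$ also shows that,
if $\cE(0)\le\cE_*$, the total time spent at a distance $\eta$ or more is
\begin{equation}\label{time}
\left|\{t\ge0:d(A(t))\ge\eta\}\right|\le\frac{\cE_*m^2}{\epsilon\nu}.
\end{equation}

The members of $\cS$ are well known \cite{AB}. For planar fields
$D\times B=0$ says that $B_z$ is covariantly constant. Either it vanishes, or
it can locally be rotated into the direction $T_3$, and the field is then
uniform and abelian. In the second case an eigenvector of $B_z$ in the doublet
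spans a line bundle with flux $|B|V/2$, which must be a multiple of $2\pi$.
Thus $|B|=n'/n$ with integer $n'$, and the Wilson loops have the values in
\eq{limit}. If $\cE_*<\bar\cE$, only $n'<n$ occurs.

Two holonomies along the same curve differ at most by a constant times the
line integral of $|A-A'|$. After averaging over positions,
\begin{equation}\label{lip}
|\Phi_\Gamma(A)-\Phi_\Gamma(A')|\le c_\Gamma\|A-A'\|.
\end{equation}
A small loop takes different values for different $n'<n$, and $\Phi_\Gamma$ is
continuous in time. The solution therefore approaches the part of $\cS$ with
one single $n'$. This proves (a).

\subsection{The lifetime}

For the initial data in (c),
\begin{equation}
\cE(0)=\bar\cE-\tfrac12\delta^2\|a_0\|^2+O(\delta^3)<\bar\cE ,
\end{equation}
whatever the plasma. We take $\cE_*=\cE(0)$ and $\rho=1$. All of $\cS$ then
has $\Phi_\Gamma=1$. Before the time $t_*$ we have $\Phi_\Gamma<0$, and so
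$d\ge1/c_\Gamma$ by \eq{lip}. The upper bound in \eq{life} is now \eq{time}.

For the lower bound we show that a heavy plasma freezes the Wilson loops.
Varying \eq{wilson} gives $\dot\Phi_\Gamma=-(G,E)$, with
\begin{equation}
G_i^a(x)=-\frac1{2V}\oint d\Gamma_i(s)\,\tr\left[T_a\Omega_s(x)\right].
\end{equation}
Here $\Omega_s(x)$ is the holonomy, based at $x$, around the translate of
$\Gamma$ that passes through $x$ at the parameter value $s$. The field $G$ is
bounded, and $D\cdot G=0$ by gauge invariance. A covariant derivative of
$\Omega_s(x)$ in space or time is a line integral around the loop of the
parallel transported $B$ or $E$. By Minkowski's inequality,
\begin{equation}
\|DG\|\le c\|B\|,\qquad\|\dot G\|\le c\|E\| .
\end{equation}
When we insert \eq{ohm} in $\dot\Phi_\Gamma$ the term $DW_0$ drops out, and
\begin{align}
\frac d{dt}\left[\Phi_\Gamma+3(G,J)\right]={}&3(\dot G-\nu_1G,J)\nonumber\\
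&+3(D_jG_i,Q_{ij}).
\end{align}
The right side is at most $c(\|J\|+\|Q\|)$ in magnitude, where $c$ depends
only on the cell, $\Gamma$ and $\cE_*$. We integrate, using
$\|J\|\le\sqrt{2\cE_*}/m$, \eq{dissJ} and the Schwarz inequality, and find
\begin{equation}
|\Phi_\Gamma(t)-\Phi_\Gamma(0)|\le\frac cm\left(1+\sqrt{t/\nu}\right).
\end{equation}
For small $\delta$ the left side exceeds $1/2$ at $t=t_*$. If $m\ge4c$ this
requires $t_*\ge\nu m^2/(16c^2)$. Restoring $b$ completes the proof of (c).

\section{Conclusions}

The massive plasmon of Ref.~\cite{EP} does not make a chromomagnetic field
stable. A thermal plasma resists changes of the field but exerts no static
restoring force on it. In infinite space, or with collisions, linear stability
is therefore decided by the vacuum operator $\cH$ alone, for any static
solution and any gauge group. Non-linear terms do not stop the growth at small
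amplitude. With collisions, a uniform $SU(2)$ field perturbed on a cell with
one flux quantum loses all of its flux. The possible end states are the same
as for the Yang-Mills heat flow on a surface \cite{AB,Rade}, although the HTL
equations are hyperbolic and only the particles are damped.

What the thermal mass does provide is a delay. At a fixed collision rate both
sides of \eq{life} are proportional to $\cM^2$, and for $\nu\sim\sqrt{gB}$
both are of order $\cM^2/(gB)^{3/2}$. With $\cM\sim gT$ and $\nu\sim g^2T$ the
upper bound is of order $T/gB$, up to logarithms. For $gB\gg(g^2T)^2$ this is
much shorter than $1/g^4T$.

Some questions remain open. We have determined the final state only for planar
perturbations and with collisions. On a cell with $n>1$ we have shown that at
least one flux quantum is lost, but not that a generic perturbation removes
them all. The decay is that of the flux through loops of fixed size, so some
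energy may end up in ever shorter waves instead of in the particles. Finally,
the equations cease to describe the plasma when the field has fallen to
$gB\sim(g^2T)^2$, the level of the thermal fluctuations. Our results do not
bear on that regime, and they leave untouched the screening argument of
Ref.~\cite{EP} against a spontaneous generation of very weak fields.

\end{document}
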